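\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Risk{\mathrm{Risk}}
\def\SURE{\mathrm{SURE}}
\def\CB{\mathrm{CB}}

\title{The Noiseless Limit of the Coupled Bootstrap via Uniform Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Oliveira, Lei, and Tibshirani: in the
normal means problem, the coupled bootstrap risk estimator with infinitely many
draws converges almost surely to Stein's unbiased risk estimator (SURE) as the
auxiliary noise vanishes. The proof is built on one classical fact, that a normal
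vector is uniformly distributed on a ball of random radius. This fact replaces
both supporting lemmas of the original argument. It expresses the coupled
bootstrap exactly as a mixture of averages over balls, and the theorem then takes
one application of dominated convergence in the radius. We need moment conditions
only at the original noise level, so the result holds under the same hypotheses
as SURE itself.
\end{abstract}

\section{Introduction}

There are two common ways to judge the accuracy of an estimator from a single
Gaussian data vector. One can differentiate the estimator and apply Stein's
formula, or one can perturb the data and run the estimator again. This paper
concerns the theorem that the two agree when the perturbation becomes small.

Throughout, the data are $Y \sim N(\theta, \sigma^2 I_n)$, with $\theta \in \R^n$
unknown and $\sigma^2>0$ known. A measurable map $g : \R^n \to \R^n$ is used to
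estimate $\theta$, and the quantity of interest is
$$
\Risk(g) = \E\|\theta - g(Y)\|_2^2.
$$
For $\alpha \geq 0$, we let $Y_\alpha$ denote a $N(\theta, (1+\alpha)\sigma^2
I_n)$ vector.

\subsection{Stein's unbiased risk estimator}
\label{sec:sure}

The only smoothness we require of $g$ is that, for $i=1,\ldots,n$,
\begin{equation}
\label{eq:ac}
\text{$g_i$ is locally absolutely continuous on almost every line parallel to the
$i$th axis.}
\end{equation}
We write $\nabla_i g_i$ for the derivative along these lines, and $\nabla \cdot g
= \sum_{i=1}^n \nabla_i g_i$. A weakly differentiable $g$ satisfies \eqref{eq:ac}
after a change on a null set, with $\nabla_i g_i$ equal almost everywhere to the
weak derivative \citep[Theorem 4.21]{evans2015}. Such a change affects none of
the statements below, so they all cover weakly differentiable $g$.

\begin{theorem}[\citealt{stein1981}]
\label{thm:sure}
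Suppose that $g$ satisfies \eqref{eq:ac} and
\begin{equation}
\label{eq:moments}
\E\|g(Y)\|_2^2 < \infty, \qquad \E|\nabla_i g_i(Y)| < \infty, \quad
i=1,\ldots,n.
\end{equation}
Then $\SURE(g) = \|Y - g(Y)\|_2^2 + 2\sigma^2 (\nabla \cdot g)(Y) - n\sigma^2$
has expectation $\Risk(g)$.
\end{theorem}

We do not assume this theorem; it is recovered in Section \ref{sec:stein}.

\subsection{The coupled bootstrap}

Fix $\alpha>0$, and let $\omega \sim N(0, \sigma^2 I_n)$ be independent of $Y$.
The \emph{coupled bootstrap} (CB) estimator of \citet{oliveira2024} is the
average, over $B$ independent draws of $\omega$, of
\begin{equation}
\label{eq:cb}
\|Y - \omega/\sqrt\alpha - g(Y + \sqrt\alpha\omega)\|_2^2 -
\|\omega\|_2^2/\alpha - n\sigma^2.
\end{equation}
As they observe, $Y + \sqrt\alpha\omega$ and $Y - \omega/\sqrt\alpha$ are jointly
normal and uncorrelated, hence independent. The first term of \eqref{eq:cb}
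therefore has mean $\E\|\theta - g(Y_\alpha)\|_2^2 + n\sigma^2(1+1/\alpha)$, and
the CB estimator is unbiased for the risk at noise level $(1+\alpha)\sigma^2$.

Letting $B \to \infty$ gives the \emph{infinite-bootstrap} estimator
$\CB_\alpha^\infty(g)$, which is the expectation of \eqref{eq:cb} over $\omega$
with $Y$ held fixed. The main theorem of \citet[Theorem 2]{oliveira2024} states
that $\CB_\alpha^\infty(g) \to \SURE(g)$ almost surely as $\alpha \to 0$,
provided that $g$ is weakly differentiable and \eqref{eq:moments} holds with
$Y_\beta$ in place of $Y$, for some $\beta>0$. Their Remark 3 relaxes weak
differentiability to \eqref{eq:ac}.

\subsection{Summary of contributions}

The paper is organized as follows.

\begin{itemize}
\item In Section \ref{sec:basic}, we write the normal distribution as a mixture
  of uniform distributions on balls, and read off Stein's formula from the
  one-dimensional case.
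\item In Section \ref{sec:limit}, we use the $n$-dimensional case to prove the
  theorem of Oliveira et al., under \eqref{eq:ac} and \eqref{eq:moments} alone.
\item In Section \ref{sec:discussion}, we compare the two proofs.
\end{itemize}

Like the original proof, ours uses Lebesgue's differentiation theorem. Its
standard proof is recalled in Appendix \ref{app:lebesgue}, so that the whole
argument can be checked here.

\subsection{Related work}

The closest work is Appendix C of \citet{oliveira2024}, which is the only proof
we have seen of the almost sure statement in this generality. Their estimator
builds on \citet{tian2020}. Earlier, \citet{ramani2008} found the limit of the
covariance term for $g$ with a second-order Taylor expansion. (According to
Oliveira et al., the weakly differentiable case is discussed in a supplement to
that paper, which we have not consulted.) More recently, \citet{liu2026} related
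antithetic versions of CB to SURE using $L^1$ convergence of Gaussian smoothing,
which they obtain from integrability at the original noise level.
\citet{chattopadhyay2026} prove an $L^2$ limit for such estimators, assuming
fourth moments of $g$ and a square integrable Jacobian. These limits in mean do
not give almost sure convergence.

One could shorten the original proof by quoting almost everywhere convergence of
Gaussian convolutions; see \citet[Chapter I, Theorem 1.25]{steinweiss1971} and,
for functions that grow at infinity, \citet{hartzstein2013}. But that result is
the main lemma of the original proof, and we do not invoke it.

Our ingredients are classical, and we claim only the way they are put together
for this theorem. Representing unimodal laws as mixtures of uniform laws goes
back to Khintchine; see \citet{dharmadhikari1976} for multivariate versions.
Slicing a radial kernel into balls is the usual way to bound a convolution by the
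maximal function \citep[Chapter III]{stein1970}, and it is combined with
dominated convergence in work on Fatou-type theorems, such as \citet{sarkar2021}.
Our derivation of Stein's formula is a symmetrized form of the Fubini argument of
\citet{stein1981}.

\section{Basic properties}
\label{sec:basic}

\subsection{Normal noise as a uniform mixture}

Let $v_d$ be the volume of the unit ball in $\R^d$. Recall that the $\chi_k$
distribution has density proportional to $r^{k-1} e^{-r^2/2}$ on $(0,\infty)$.

\begin{proposition}
\label{prop:mixture}
If $U$ is uniform on the unit ball of $\R^d$, and $R \sim \chi_{d+2}$ is
independent of $U$, then $RU \sim N(0,I_d)$.
\end{proposition}

\begin{proof}
Given $R=r$, the density of $RU$ at $z$ is $1\{\|z\|_2 < r\}/(v_d r^d)$. Its
marginal density is therefore proportional to
$$
\int_{\|z\|_2}^\infty r^{-d} \, r^{d+1} e^{-r^2/2} \, dr = e^{-\|z\|_2^2/2}.
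\qedhere
$$
\end{proof}

\subsection{Stein's formula}
\label{sec:stein}

When $d=1$ the balls are intervals, and the average of a derivative over an
interval is a difference quotient. This gives Stein's formula.

\begin{corollary}
\label{cor:stein}
Let $X = \mu + \tau Z$, where $\mu \in \R^n$, $\tau>0$, and $Z \sim N(0,I_n)$. If
$g$ satisfies \eqref{eq:ac}, and \eqref{eq:moments} holds with $X$ in place of
$Y$, then
$$
\E\langle X - \mu, g(X) \rangle = \tau^2 \, \E[(\nabla \cdot g)(X)].
$$
\end{corollary}

\begin{proof}
Fix $i$, condition on the coordinates of $Z$ other than $Z_i$, and write $g_i(X)
= h(Z_i)$. For almost every value of these coordinates, $h$ is locally absolutely
continuous, and both $h'(Z_i) = \tau \nabla_i g_i(X)$ and $Z_i h(Z_i)$ are
integrable (by Fubini and Cauchy--Schwarz). The $\chi_3$ density is $2r^2
\phi(r)$, where $\phi$ is the standard normal density, so Proposition
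\ref{prop:mixture} with $d=1$ gives
$$
\E[h'(Z_i)] = \E[h'(RU)] = \int_0^\infty \frac{h(r) - h(-r)}{2r} \, 2r^2 \phi(r)
\, dr = \E[Z_i h(Z_i)].
$$
Now average over the other coordinates, multiply by $\tau$, and sum over $i$.
\end{proof}

Theorem \ref{thm:sure} follows by applying the corollary with $X=Y$, after taking
expectations in the identity
$$
\|\theta - g(Y)\|_2^2 = \|Y - g(Y)\|_2^2 + 2\langle Y - \theta, g(Y) - \theta
\rangle - \|Y - \theta\|_2^2.
$$

\section{Noiseless limit}
\label{sec:limit}

Write $A_r f(y)$ for the average of $f$ over the ball in $\R^n$ with center $y$
and radius $r$. Lebesgue's differentiation theorem says that for locally
integrable $f$,
\begin{equation}
\label{eq:lebesgue}
\lim_{r \to 0} A_r f(y) = f(y) \quad \text{for almost every $y \in \R^n$}.
\end{equation}

\begin{theorem}
\label{thm:main}
Suppose that $g$ satisfies \eqref{eq:ac} and \eqref{eq:moments}. Then
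$\CB_\alpha^\infty(g)$ is finite for $0 < \alpha \leq 1/2$, and
$$
\lim_{\alpha \to 0} \CB_\alpha^\infty(g) = \SURE(g) \quad \text{almost surely}.
$$
In particular, the limit is unbiased for $\Risk(g)$.
\end{theorem}

\begin{proof}
Hold $Y=y$ fixed, and define
$$
F_y(x) = \|y - g(x)\|_2^2 + 2\sigma^2 (\nabla \cdot g)(x) - n\sigma^2, \qquad
a(r) = A_r F_y(y),
$$
so that $\SURE(g) = F_y(y)$. Since $\|x-\theta\|_2^2 \leq 2\|x-y\|_2^2 +
2\|y-\theta\|_2^2$, the weight $w(x) = e^{-\|x-y\|_2^2/\sigma^2}$ is at most a
constant times the $N(\theta,\sigma^2 I_n)$ density. By \eqref{eq:moments}, the
functions $\|g\|_2^2$, $g_i$, $\nabla_i g_i$, and $F_y$ are thus integrable
against $w$. Hence they are locally integrable, and integrable under $N(y,
\alpha\sigma^2 I_n)$ for $\alpha \leq 1/2$.

For such $\alpha$, let $X = y + \sqrt\alpha\omega$ and $R \sim \chi_{n+2}$.
Expanding the square in \eqref{eq:cb}, then using Corollary \ref{cor:stein}, and
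then Proposition \ref{prop:mixture} with $d=n$, we get
\begin{equation}
\label{eq:key}
\CB_\alpha^\infty(g)
= \E\|y - g(X)\|_2^2 + \frac{2}{\alpha} \E\langle X - y, g(X) \rangle - n\sigma^2
= \E[F_y(X)]
= \E[a(\sigma\sqrt\alpha R)].
\end{equation}

Each $F_y$ is a linear combination of the functions $1, g_1, \ldots, g_n,
\|g\|_2^2, \nabla \cdot g$, which do not depend on $y$. Applying
\eqref{eq:lebesgue} to these shows that $a(r) \to F_y(y)$ as $r \to 0$, for
almost every $y$. For such a $y$, the function $a$ is bounded on some interval
$(0,r_0]$, while for $r > r_0$,
$$
|a(r)| \leq \frac{e^{r^2/\sigma^2}}{v_n r_0^n} \int |F_y(x)| \, w(x) \, dx,
$$
because $w \geq e^{-r^2/\sigma^2}$ on the ball. So $|a(r)| \leq C
e^{r^2/\sigma^2}$ for all $r>0$, with $C$ depending on $y$. For $\alpha \leq 1/4$
this gives $|a(\sigma\sqrt\alpha R)| \leq C e^{R^2/4}$, which has finite mean. By
dominated convergence, \eqref{eq:key} tends to $F_y(y) = \SURE(g)$. Unbiasedness
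of the limit is Theorem \ref{thm:sure}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains Theorem 2 of \citet{oliveira2024}, together with
the extension in their Remark 3. Indeed, the density of $Y$ is at most
$(1+\beta)^{n/2}$ times that of $Y_\beta$, so their moment conditions imply
\eqref{eq:moments}. (The middle expression in their displayed statement omits the
constant $-n\sigma^2$, which is present in their definition of SURE and in their
proof.)
\end{remark}

\begin{remark}
The proof gives convergence at every $y$ where $a(r) \to F_y(y)$, and so at every
point where $g$ and $\nabla \cdot g$ are continuous. It also covers the
infinite-bootstrap Breiman--Ye estimator considered by Oliveira et al., which has
$\|y - g(y)\|_2^2$ in place of $\E\|y - g(X)\|_2^2$ in \eqref{eq:key}: simply
replace the first term of $F_y$ by this constant.
\end{remark}

\section{Discussion}
\label{sec:discussion}

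Both proofs convert the covariance term to a divergence and then let the noise
shrink. In the original, each of these steps has its own supporting lemma. The
first (their Lemma 2) extends integration by parts to a Gaussian test function,
using a sequence of smooth cutoffs and two passages to the limit. The second
(their Lemma 3) proves convergence of Gaussian convolutions at Lebesgue points.
It splits the convolution into a near part and two far parts, treats the near
part by polar coordinates and a Stieltjes integration by parts, and balances the
three errors.

Here Proposition \ref{prop:mixture}, whose proof is a single integral, does the
work of both lemmas. In dimension one it reduces Stein's formula to the
fundamental theorem of calculus on a bounded interval, so there are no cutoffs or
boundary terms at infinity. In dimension $n$ it gives the identity
\eqref{eq:key}, which handles the training error and the divergence together.
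Since this identity is exact, no approximation error has to be estimated, and a
crude growth bound on one function of one variable finishes the proof. We also
use only the convergence of ball averages in \eqref{eq:lebesgue}, where the
original uses the stronger Lebesgue point property.

Some differentiation result has to enter any proof. If $n=1$ and $g$ is an
antiderivative of $f \in L^1(\R)$, then $g$ is bounded and continuous, and
Theorem \ref{thm:main} asserts precisely that $\E[f(y + \sqrt\alpha\omega)] \to
f(y)$ for almost every $y$.

\appendix

\section{Proof of Lebesgue's differentiation theorem}
\label{app:lebesgue}

This is the textbook argument for \eqref{eq:lebesgue} \citep[see][Section
3.4]{folland1999}; Oliveira et al.\ take the result as known. The claim is local,
so we may assume $f \in L^1(\R^n)$. Fix $\lambda, \epsilon > 0$, and write $f = u
+ h$ with $u$ continuous and $\int |h| \leq \epsilon$. Let $O$ be the union of
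all open balls $D$ with $\int_D |h| > \lambda |D|$, where $|D|$ denotes volume.
Since $A_r u \to u$ everywhere,
$$
E_\lambda := \Big\{ y : \limsup_{r \to 0} |A_r f(y) - f(y)| > 2\lambda \Big\}
\subseteq \{|h| > \lambda\} \cup O.
$$
A compact set $K \subseteq O$ is covered by finitely many of these balls. Go
through them from largest to smallest, keeping each ball that is disjoint from
those already kept. The kept balls, with their radii tripled, cover $K$, so $|K|
\leq 3^n \epsilon/\lambda$. The same bound then holds for $|O|$. Together with
Markov's inequality, this shows that $E_\lambda$ has outer measure at most
$(1+3^n)\epsilon/\lambda$. As $\epsilon$ is arbitrary, $E_\lambda$ is null, and
taking the union over $\lambda = 1, 1/2, 1/3, \ldots$ proves \eqref{eq:lebesgue}.

\end{document}
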